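\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{thm}{section}
\numberwithin{lem}{section}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
Sasaki proved that certain explicit higher Chow cycles, supported on lines, span the real Deligne cohomology of a general quartic surface $L_1\cdots L_4+tM_1\cdots M_4=0$. We give a short proof of this theorem. We move the planes $L_i$ and $M_l$ into two pencils, so that the triangles carrying the cycles shrink to points while the surface stays smooth. The leading Taylor coefficients of the regulators are then divided differences, and they detect every relevant $(1,1)$-class because $H^1(\mathcal{O}(-2))=0$. The same argument proves the Hodge-$\mathcal{D}$-Conjecture for a general surface of this form in every degree.
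\end{abstract}

\title{Small Triangles and the Hodge-$\mathcal{D}$-Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

On a smooth complex projective surface $X$, the real regulator attaches a real class of type $(1,1)$ to each higher Chow cycle in $CH^2(X,1)$. The Hodge-$\mathcal{D}$-Conjecture for $X$ asserts that these classes span $H^{1,1}(X,\R)$. It fails for very general surfaces of degree at least $5$ in $\PP^3$ (\cite{MS97}). Chen and Lewis \cite{CL05} proved it for general $K3$ surfaces, by specializing cycles on rational curves to a surface of Picard number $20$.

Sasaki \cite{Sa18} found a family in which all the necessary cycles can be written down. It consists of the surfaces
\[
X\colon L_1L_2\cdots L_d+tM_1M_2\cdots M_d=0,
\]
where $L_i$ and $M_l$ are linear forms on $\PP^3$. Each line $L_i\cap M_l$ carries a decomposable cycle $\lambda_{il}$. Each triangle of such lines carries a cycle, called $\gamma_{ijk,l}$ if it lies in the plane $M_l$ and $\delta_{i,lmn}$ if it lies in $L_i$. The main theorem of \cite{Sa18} (Theorem 7.1 there) says that for $d=4$ and general parameters, the $\lambda$'s, the $\gamma$'s and one $\delta$ span $H^{1,1}(X,\R)$. Its proof lets $t$ tend to $0$. It uses a semistable model, the Clemens--Schmid sequence, singularities and limits of admissible normal functions, a dilogarithm evaluation, and asymptotics in the limiting mixed Hodge structure. The case $d\ge5$ is left open there.

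The purpose of this paper is to prove Sasaki's theorem without letting the surface become singular. Theorem \ref{thm:all} shows that the three kinds of cycles span $H^{1,1}(X,\R)$ for general parameters in every degree; we know of no earlier proof for $d\ge5$. Theorem \ref{thm:K3} gives the precise form for $d=4$, namely a basis of twenty cycles containing a single, arbitrary $\delta$. No result of \cite{Sa18} is used.

The method is a Taylor expansion at the smooth surface
\[
Y\colon \prod_i(x-a_iy)+t\prod_l(z-b_lw)=0,
\]
on which every triangle has shrunk to a point. A $(1,1)$-form of degree zero on the lines has a potential on each line, and the regulator of a triangle is an alternating sum of values of these potentials at the vertices. As the triangles shrink, suitable combinations of these sums become divided differences of Taylor coefficients. If all the divided differences vanish, the class of the form comes from the sheaf of $1$-forms that restrict to zero on the lines. This sheaf is $\mathcal{O}_Y(-2)^{\oplus2}$, which has no $H^1$.

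The surfaces and the cycles are Sasaki's. The strategy of finding one good parameter and spreading by real analyticity is that of \cite{CL05}. Deformations of special surfaces were used to detect indecomposable cycles by M\"uller-Stach \cite{MS97} and by M\"uller-Stach and S. Saito \cite{MSS03}. The proof of Lemma \ref{lem:split} is the argument behind K. Saito's criterion for free divisors \cite{Sai80}. The surface $Y$ is birational to a cyclic cover of $\PP^1\times\PP^1$; other cycles on such covers have been studied through Picard--Fuchs equations by Nemoto and Sato \cite{NS26}.

Section \ref{sec:reg} recalls the real regulator, and Section \ref{sec:cycles} introduces the cycles. Section \ref{sec:special} treats the surface $Y$, and Section \ref{sec:small} expands the regulators near it. Section \ref{sec:all} deduces the conjecture in all degrees, and Section \ref{sec:K3} extracts the basis for quartics.

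\section{Higher Chow Cycles and the Real Regulator}
\label{sec:reg}

Let $X$ be a smooth complex projective surface. A class $\xi\in CH^2(X,1)$ is represented by a sum $\sum(f_j,Z_j)$, where $Z_j$ is an irreducible curve, $f_j\in\C(Z_j)^*$ and $\sum\dv f_j=0$. Tame symbols represent zero. We drop Tate twists and identify $H^3_{\mathcal{D}}(X,\R(2))$ with $H^{1,1}(X,\R)^\vee$. Up to a non-zero constant, the real regulator is
\[
r(\xi)(\omega)=\sum_j\int_{Z_j}\log|f_j|\;\omega ,
\]
where $\omega$ is a closed real $(1,1)$-form.

Put $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. If $Z\cong\PP^1$ and $\int_Z\omega=0$, then $\omega|_Z=dd^cg$ for a smooth function $g$, unique up to a constant. We call $g$ a \textit{potential}. The Poincar\'e--Lelong formula gives
\begin{equation}\label{eq:PL}
\int_Z\log|f|\;\omega=g(\dv f).
\end{equation}

We need two standard facts about smooth projective families.

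\begin{enumerate}
\item[(A)] The spaces $H^{1,1}(X,\R)$ form a real analytic vector bundle. The regulator of an algebraic family of cycles is a real analytic section of its dual (\cite{CL05}; Proposition 4.1 and Corollary 4.2 of the arXiv version).
\item[(B)] The harmonic forms representing a smooth section of this bundle depend smoothly on the parameter (\cite{KS60}). Their potentials, on a line where they have degree zero or on a small coordinate bidisc, can also be chosen to depend smoothly on it. Indeed, they are given by the Green operator of $\PP^1$ and by the integral operators of the Poincar\'e and Dolbeault lemmas.
\end{enumerate}

\section{The Surfaces and Their Higher Cycles}
\label{sec:cycles}

Fix $d\ge3$. Let $S$ be the set of $(L_1,\dots,L_d,M_1,\dots,M_d,t)$ with $t\ne0$ such that $X\colon \prod L_i+t\prod M_l=0$ is smooth and the $\ell_{il}=L_i\cap M_l$ are $d^2$ distinct lines. It is Zariski open in an affine space. Let $p^{ij}_l$ be the point $\ell_{il}\cap\ell_{jl}$. Following \cite{Sa18}, we put
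\begin{align*}
\lambda_{il}&=(t,\ell_{il}),\\
\gamma_{ijk,l}&=(L_j/L_k,\ell_{il})+(L_k/L_i,\ell_{jl})+(L_i/L_j,\ell_{kl})
\end{align*}
for distinct $i,j,k$. We define $\delta_{i,lmn}$ by exchanging the roles of $L$ and $M$. Permuting the three indices of a triangle changes its cycle at most by a sign.

The space that matters is
\[
V=V(X)=\Bigl\{\omega\in H^{1,1}(X,\R)\Bigm| \int_{\ell_{il}}\omega=0\ \text{ for all } i,l\Bigr\}.
\]
The classes of the lines are locally constant, so $V$ is a real analytic vector bundle on $S$. Since $r(\lambda_{il})=\log|t|\int_{\ell_{il}}$, the $r(\lambda_{il})$ span the annihilator of $V$ when $|t|\ne1$. \textit{From now on we regard the regulators of the $\gamma$'s and $\delta$'s as functionals on $V$.} They do not change if the rational functions are multiplied by constants.

As in \cite{CL05}, a statement holds for \textit{general} parameters if it holds outside a proper real analytic subset of a non-empty Zariski open subset of $S$. Call a triangle \textit{non-degenerate} if its three lines are not concurrent. This is a Zariski open condition, and Zariski open subsets of $S$ are connected. Applying (A) to minors, we obtain the following principle.

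\begin{enumerate}
\item[(C)] If the regulators of some of the $\gamma$'s and $\delta$'s have rank at least $k$ at one point of $S$ where their triangles are non-degenerate, then they have rank at least $k$ for general parameters.
\end{enumerate}

Call a complex $d\times d$ matrix $c=(c_{ij})$ \textit{balanced} if it is antisymmetric and its rows sum to zero. For such $c$ put
\[
r_l(c)=\sum_{i<j<d}c_{ij}\,r(\gamma_{ijd,l})\colon V\to\C .
\]

\begin{lem}\label{lem:hol}
Let $\omega$ represent a class in $V$, and let $g_{il}$ be a potential of $\omega$ on $\ell_{il}$.
\begin{enumerate}
\item[(i)] For balanced $c$, we have $r_l(c)(\omega)=\sum_{i\ne j}c_{ij}\,g_{il}(p^{ij}_l)$.
\item[(ii)] For distinct $i,j,k<d$, we have
\[
r(\gamma_{ijk,l})=r(\gamma_{ijd,l})+r(\gamma_{jkd,l})+r(\gamma_{kid,l}).
\]
\item[(iii)] For distinct $i,j,k$, we have $\sum_l r(\gamma_{ijk,l})=0$.
\end{enumerate}
\end{lem}

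\begin{proof}
Put $D_{ij}=g_{il}(p^{ij}_l)-g_{jl}(p^{ij}_l)$ and $D_{ii}=0$. By \eqref{eq:PL},
\[
r(\gamma_{ijk,l})(\omega)=D_{ij}+D_{jk}+D_{ki}.
\]
This gives (ii). It also gives
\[
r_l(c)(\omega)=\sum_{i<j\le d}c_{ij}(D_{ij}+D_{jd}-D_{id})=\sum_{i<j}c_{ij}D_{ij}-\sum_{i,j}c_{ij}D_{id}.
\]
The last sum vanishes, which proves (i). Finally, $L_i$ cuts out $\sum_l\ell_{il}$ on $X$. So, up to an overall sign and signs of the functions, $\sum_l\gamma_{ijk,l}$ is the tame symbol of $\{L_i/L_k,L_j/L_k\}$. This proves (iii).
\end{proof}

\section{Potentials on a Special Surface}
\label{sec:special}

Fix $t\ne0$, distinct complex numbers $a_1,\dots,a_d$, and distinct complex numbers $b_1,\dots,b_d$. Let $Y$ be the surface defined by
\[
L_i=x-a_iy,\qquad M_l=z-b_lw .
\]
It is smooth, because the two partial derivatives of a binary form with simple roots vanish together only at the origin. The line $\ell_{il}$ joins $p_l=[0:0:b_l:1]$ to $q_i=[a_i:1:0:0]$, and these $2d$ points are the only singular points of $B=\bigcup\ell_{il}$. The functions $\xi=x/w$ and $s=y/w$ are coordinates on $Y$ near $p_l$, in which $\ell_{il}$ is $\xi=a_is$.

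\begin{notation}
For a vector $h=(h_1,\dots,h_d)$ and $I\subset\{1,\dots,d\}$, write
\[
h[I]=\sum_{i\in I}\frac{h_i}{\prod_{j\in I\setminus\{i\}}(a_i-a_j)}
\]
for the divided difference. Recall that the $h_i$ are the values at the $a_i$ of a polynomial of degree at most $m$ if and only if $h[I]=0$ whenever $|I|=m+2$.
\end{notation}

Let $\omega$ be a closed complex $(1,1)$-form representing a class in $V(Y)_\C$. Choose potentials $g_{il}$ on the lines, and write $\omega=dd^c\varphi$ near $p_l$. The function $g_{il}-\varphi$ on $\ell_{il}$ is harmonic near $s=0$. Hence
\begin{equation}\label{eq:H}
g_{il}-\varphi=H_{il}(s)+(\text{antiholomorphic}),\qquad H_{il}(s)=\sum_{m\ge1}h_{il,m}s^m .
\end{equation}
For $|I|=m+2\ge3$ we define
\[
\Phi_{I,l}(\omega)=(h_{1l,m},\dots,h_{dl,m})[I],
\]
and we call $m$ the \textit{order} of $\Phi_{I,l}$.

Another choice of $\varphi$ changes $H_{il}$ by $P(a_is,s)$ with $P$ holomorphic. This changes $h_{il,m}$ by a polynomial in $a_i$ of degree at most $m$, so it does not affect $\Phi_{I,l}$. Adding $dd^cu$ to $\omega$ adds $u$ to both $g_{il}$ and $\varphi$. By the $\partial\bar\partial$-lemma, $\Phi_{I,l}$ is therefore a well-defined $\C$-linear functional on $V(Y)_\C$.

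Exchanging $(x,y,a,L)$ with $(z,w,b,M)$ defines functionals $\Psi_{i,J}$ of order $|J|-2$, by expansion in $1/s$ at $q_i$. The goal of this section is the following statement.

\begin{prop}\label{prop:inj}
A class in $V(Y)_\C$ on which all $\Phi_{I,l}$ and all $\Psi_{i,J}$ vanish is zero.
\end{prop}

Let $\mathcal{K}\subset\Omega^1_Y$ be the sheaf of holomorphic $1$-forms whose pullback to every $\ell_{il}$ is zero.

\begin{lem}\label{lem:split}
We have $\mathcal{K}\cong\mathcal{O}_Y(-2)^{\oplus2}$. In particular $H^1(Y,\mathcal{K})=0$.
\end{lem}

\begin{proof}
The forms $\theta_1=x\,dy-y\,dx$ and $\theta_2=z\,dw-w\,dz$ are sections of $\mathcal{K}(2)$, since $x/y$ and $z/w$ are constant on each $\ell_{il}$. These two functions are algebraically independent on $Y$, so $\theta_1\wedge\theta_2$ is a non-zero section of $\Omega^2_Y(4)=\mathcal{O}_Y(d)$.

The wedge product of any two sections of $\mathcal{K}$ vanishes along $B$, since both annihilate the tangent directions of the lines. As $B$ has degree $d^2$, the divisor of $\theta_1\wedge\theta_2$ is exactly $B$. So for a local section $\beta$ of $\mathcal{K}$, both coefficients in
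\[
\beta=\frac{\beta\wedge\theta_2}{\theta_1\wedge\theta_2}\,\theta_1+\frac{\theta_1\wedge\beta}{\theta_1\wedge\theta_2}\,\theta_2
\]
are holomorphic. This proves the first assertion. The second holds because $H^1(Y,\mathcal{O}_Y(n))=0$ for every surface in $\PP^3$ and every $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inj}]
Let $\omega$ represent such a class. We claim that near every point of $Y$ it has a potential $\varphi$ such that $\partial\varphi$ pulls back to $\partial g_{il}$ on each line through that point.

Off $B$ there is nothing to prove. At a smooth point of $B$, take any potential, extend the holomorphic part of $g_{il}-\varphi$ from the line to a neighborhood, and add it to $\varphi$. At $p_l$, extend by Lagrange interpolation:
\[
P(\xi,s)=\sum_iH_{il}(s)\prod_{j\ne i}\frac{\xi-a_js}{(a_i-a_j)s}.
\]
This is a polynomial in $\xi$ whose coefficients are meromorphic in $s$. Its homogeneous part of degree $m$ is $s^mA_m(\xi/s)$, where $A_m$ is the polynomial of degree less than $d$ with $A_m(a_i)=h_{il,m}$. The vanishing of the $\Phi_{I,l}$ says that $\deg A_m\le m$ for all $m$. So $P$ is holomorphic. Since $P(a_is,s)=H_{il}(s)$, the potential $\varphi+P$ has the required property. At $q_i$ we argue in the same way with the $\Psi_{i,J}$. This proves the claim.

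Cover $Y$ by small open sets with such potentials $\varphi_\nu$. The \v{C}ech cocycle $\partial\varphi_\mu-\partial\varphi_\nu$ represents a non-zero constant times $[\omega]$ in $H^1(Y,\Omega^1_Y)$. It takes values in $\mathcal{K}$, so $[\omega]=0$ by Lemma \ref{lem:split}.
\end{proof}

\section{Regulators of Small Triangles}
\label{sec:small}

We now let the linear forms depend holomorphically on a small complex parameter $\eps$, and obtain smooth surfaces $Y_\eps$ with $Y_0=Y$. Fix $l$, and suppose that for every $i$
\begin{equation}\label{eq:hyp}
x=a_iy+\eps e_iw\quad\text{on the line }\ell_{il}\subset Y_\eps ,
\end{equation}
where the $e_i$ are constants and no three of the points $(a_i,e_i)\in\C^2$ are collinear. The functions $x,y,w$ are homogeneous coordinates on the plane $M_l$. Hence $p^{ij}_l$ is the point of $\ell_{il}$ with
\[
s=\eps\sigma_{ij},\qquad \sigma_{ij}=-\frac{e_i-e_j}{a_i-a_j}.
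\]
For fixed $i$ the $\sigma_{ij}$ are distinct, so the triangles in $M_l$ are non-degenerate for $\eps\ne0$.

Let $|I|=m+2\ge3$. For $i\in I$, define numbers $c^I_{ij}$ by the partial fraction expansion
\begin{equation}\label{eq:pf}
\prod_{j\in I\setminus\{i\}}\frac{1}{(a_i-a_j)u+e_i-e_j}=\sum_{j\in I\setminus\{i\}}\frac{c^I_{ij}}{u-\sigma_{ij}},
\end{equation}
and set all other entries of the matrix $c^I$ equal to zero. Explicitly,
\begin{equation}\label{eq:c}
\frac{1}{c^I_{ij}}=(a_i-a_j)\prod_{k\in I\setminus\{i,j\}}\bigl((a_i\sigma_{ij}+e_i)-(a_k\sigma_{ij}+e_k)\bigr).
\end{equation}
Since $a_i\sigma_{ij}+e_i=a_j\sigma_{ij}+e_j$, the matrix $c^I$ is antisymmetric. Expanding \eqref{eq:pf} at $u=\infty$ gives, for $i\in I$,
\begin{equation}\label{eq:mom}
\sum_jc^I_{ij}\sigma_{ij}^n=
\begin{cases}
0&(0\le n<m),\\
\prod_{j\in I\setminus\{i\}}(a_i-a_j)^{-1}&(n=m).
\end{cases}
\end{equation}
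The case $n=0$ shows that $c^I$ is balanced.

\begin{prop}\label{prop:exp}
There are $\R$-linear maps $F_\eps,G_\eps\colon V(Y_\eps)\to\C$, depending smoothly on $\eps$ near $0$, such that
\[
r_l(c^I)=\eps^mF_\eps+\bar\eps\,G_\eps\qquad\text{and}\qquad F_0=\Phi_{I,l}.
\]
If $\kappa\in\C$ and the matrix $\kappa c^I$ is real, then $r_l(\kappa c^I)=2\re(\kappa\eps^mF_\eps)$.
\end{prop}

\begin{proof}
It suffices to evaluate on each member $\omega_\eps$ of a smooth frame of $V$. The functions $(\xi,s)$ remain coordinates on $Y_\eps$ near $p_l$. By (B) we can choose real potentials $g_{il}$ and $\varphi$ that are smooth in $\eps$. On a fixed disc around $s=0$ in $\ell_{il}$ we then have
\[
g_{il}-\varphi=k_i(\eps)+H_i(\eps,s)+\overline{H_i(\eps,s)},
\]
where $H_i$ is smooth, is holomorphic in $s$, and vanishes at $s=0$. For $\eps=0$ it is the function $H_{il}$ of \eqref{eq:H}.

Substitute this into Lemma \ref{lem:hol}(i). The values of $\varphi$ cancel because $c^I$ is antisymmetric, and the $k_i$ cancel because its rows sum to zero. What remains is
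\[
r_l(c^I)(\omega_\eps)=\sum_{i\ne j}c^I_{ij}\,H_i(\eps,\eps\sigma_{ij})+\sum_{i\ne j}c^I_{ij}\,\overline{H_i(\eps,\eps\sigma_{ij})}.
\]
In the first sum, the terms of $H_i$ of degree less than $m$ in $s$ contribute nothing, by \eqref{eq:mom}. So this sum is $\eps^m$ times a smooth function, and by \eqref{eq:mom} again the value of that function at $0$ is $\Phi_{I,l}(\omega_0)$. The second sum is $\bar\eps$ times a smooth function, because $H_i(\eps,0)=0$. If $\kappa c^I$ is real, the two sums become complex conjugate after multiplication by $\kappa$.
\end{proof}

By symmetry, the same proposition holds for the $\delta$'s and the $\Psi$'s.

\section{Hodge-$\mathcal{D}$-Conjecture in Arbitrary Degree}
\label{sec:all}

\begin{thm}\label{thm:all}
Let $d\ge3$. For general $(L,M,t)$, the real regulators of the cycles $\lambda_{il}$, $\gamma_{ijk,l}$ and $\delta_{i,lmn}$ span $H^3_{\mathcal{D}}(X,\R(2))$.
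\end{thm}

\begin{proof}
Deform $Y$ by
\[
L_i=x-a_iy-\eps a_i^2w,\qquad M_l=z-b_lw-\eps b_l^2y .
\]
No three points of a parabola are collinear. So \eqref{eq:hyp} holds for every $l$, and its counterpart for the $\delta$'s holds for every $i$.

By Proposition \ref{prop:inj}, we can choose a basis of $V(Y)_\C^\vee$ among the $\Phi$'s and $\Psi$'s. Let $m_1,\dots,m_n$ be the orders of its members, and let $N$ be their sum. Proposition \ref{prop:exp} provides $n$ complex linear combinations of regulators of $\gamma$'s and $\delta$'s of the form $\eps^{m_\nu}F_{\nu,\eps}+\bar\eps\,G_{\nu,\eps}$, where the $F_{\nu,0}$ are the chosen basis. In a smooth frame of $V$, their determinant is
\[
\eps^N\det(F_{1,\eps},\dots,F_{n,\eps})+\bar\eps\cdot(\text{a smooth function}).
\]
Applying $(\partial/\partial\eps)^N$ at $\eps=0$ gives $N!\det(F_{1,0},\dots,F_{n,0})\ne0$. Hence the determinant is non-zero for some small $\eps\ne0$, and there the $\gamma$'s and $\delta$'s span $V^\vee$. By (C) they do so for general parameters. For $|t|\ne1$, the $\lambda$'s span the annihilator of $V$.
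\end{proof}

\section{A Basis for the $K3$ Surfaces}
\label{sec:K3}

Now let $d=4$, so that $X$ is a $K3$ surface and $h^{1,1}(X)=20$. We shall prove Sasaki's theorem in the following form.

\begin{thm}\label{thm:K3}
Let $d=4$, and let $\delta$ be any one of the cycles $\delta_{i,lmn}$. For general $(L,M,t)$, the real regulators of the twenty cycles
\[
\lambda_{il}\ \ (i,l\le3),\qquad\lambda_{14},\qquad\gamma_{ij4,l}\ \ (i<j\le3,\ l\le3),\qquad\delta
\]
form a basis of $H^3_{\mathcal{D}}(X,\R(2))$.
\end{thm}

In view of Theorem \ref{thm:all}, the point is that the $\gamma$'s miss at most one dimension of $V^\vee$. We first record the relations among the $\Phi$'s.

\begin{lem}\label{lem:rel}
If $|I|=m+2$ and $0\le n\le m$, then $\sum_lb_l^n\,\Phi_{I,l}=0$. Likewise $\sum_ia_i^n\,\Psi_{i,I}=0$.
\end{lem}

\begin{proof}
Choose $\kappa$ different from all $-b_l$. Keep the $M_l$ fixed and put $L_i=x-a_iy-\eps a_i^2(z+\kappa w)$. In the plane $M_l$, condition \eqref{eq:hyp} holds with $e_i=(b_l+\kappa)a_i^2$. By \eqref{eq:c}, the corresponding matrix $c^I$ is $(b_l+\kappa)^{-m}c$, with $c$ independent of $l$. Lemma \ref{lem:hol}(iii) gives $\sum_lr_l(c)=0$. Taking the coefficient of $\eps^m$ in Proposition \ref{prop:exp}, we get $\sum_l(b_l+\kappa)^m\Phi_{I,l}=0$. Now compare the coefficients of the powers of $\kappa$.
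\end{proof}

\begin{lem}\label{lem:rank}
For general $(L,M,t)$, the common kernel in $V$ of the $r(\gamma_{ijk,l})$ has dimension at most one.
\end{lem}

\begin{proof}
Take $a_i=i$ and $(b_1,b_2,b_3,b_4)=(0,\sqrt{-1},-\sqrt{-1},1+\sqrt{-1})$. Keep the $M_l$ fixed and put
\[
L_i=x-a_iy-\eps(a_i^2z+a_i^3w).
\]
In the plane $M_l$ we have $e_i=a_i^3+b_la_i^2$. For a triple $I=\{i,j,k\}$, put $\alpha_I=a_i+a_j+a_k$; the four triples give the values $6,7,8,9$. Then $e[I]=\alpha_I+b_l\ne0$, so \eqref{eq:hyp} holds. Formula \eqref{eq:c} reads
\[
1/c^I_{ij}=-(a_i-a_j)(a_i-a_k)(a_j-a_k)\,e[I].
\]
Thus $(\alpha_I+b_l)c^I$ is real. For $l=1$ and $A=\{1,2,3,4\}$, the matrix $c^A$ is also real.

By (C), it suffices to find one small $\eps\ne0$ where the kernel has dimension at most one. Suppose there is none. Fix $\tau$ with $|\tau|=1$, and let $\eps$ tend to $0$ along the ray through $\tau$. By compactness of the Grassmannian, some sequence of real $2$-planes in the kernels converges to a $2$-plane $W_\tau\subset V(Y)$. Dividing the last formula of Proposition \ref{prop:exp} by $|\eps|^m$ and passing to the limit, we find that on $W_\tau$
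\begin{equation}\label{eq:lim}
\re\bigl((\alpha_I+b_l)\,\tau\,\Phi_{I,l}\bigr)=0\quad(|I|=3,\ 1\le l\le4),\qquad \re(\tau^2\Phi_{A,1})=0 .
\end{equation}
Let $W\subset V(Y)$ be the real subspace on which all the $\Phi$'s of order one vanish.

\smallskip
\textit{Step 1: $W_\tau\subset W$.} Let $\omega\in W_\tau$. Interpolating the numbers $h_{il,1}$ by a cubic polynomial in $a_i$ shows that $\tau\Phi_{I,l}(\omega)=u_l+\alpha_Iv_l$, with $u_l,v_l\in\C$ independent of $I$. By \eqref{eq:lim}, the quadratic polynomial $\re\bigl((\alpha+b_l)(u_l+\alpha v_l)\bigr)$ in the real variable $\alpha$ has four roots. So its coefficients vanish:
\[
\re v_l=\re(u_l+b_lv_l)=\re(b_lu_l)=0 .
\]
For $l\ge2$ the number $b_l$ is not real, so the last two equations determine $u_l$ from $v_l$. Their solution is $u_l=\bar b_lv_l$.

Lemma \ref{lem:rel} gives $\sum b_lv_l=\sum b_lu_l=0$, that is,
\[
\sqrt{-1}\,(v_2-v_3)+(1+\sqrt{-1})v_4=0,\qquad v_2+v_3+2v_4=0 .
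\]
As the $v_l$ are purely imaginary, the first equation gives $v_4=0$ and $v_2=v_3$, and the second gives $v_2=v_3=0$. Hence $u_l=v_l=0$ for $l\ge2$. The relations $\sum u_l=\sum v_l=0$ of Lemma \ref{lem:rel} give the same for $l=1$.

\smallskip
\textit{Step 2: the map $(\Phi_{A,1},\Psi_{1,A})\colon W_\C\to\C^2$ is injective.} The automorphism
\[
[x:y:z:w]\mapsto[\sqrt{-1}\,x:\sqrt{-1}\,y:z:w]
\]
of $Y$ preserves each $\ell_{il}$ and multiplies $s$ by $\sqrt{-1}$. It therefore acts on $V(Y)$. It multiplies the $\Phi$'s of order one by $\sqrt{-1}$, the $\Psi$'s of order one by $-\sqrt{-1}$, and the functionals of order two by $-1$.

Let $\omega\in W$, and let $\omega_\pm\in V(Y)_\C$ be its components for the eigenvalues $\pm\sqrt{-1}$. The $\Phi$'s of order one take the same value on $\omega_+$ as on $\omega$, namely zero. The other functionals vanish on $\omega_+$ because their eigenvalues are different. By Proposition \ref{prop:inj}, $\omega_+=0$. Since $\omega$ is real, $\omega_-=\overline{\omega_+}=0$, and so the $\Psi$'s of order one vanish on $\omega$.

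Thus all functionals of order one vanish on $W_\C$. The three relations of Lemma \ref{lem:rel} for $m=2$ form a Vandermonde system. They express each $\Phi_{A,l}$ as a multiple of $\Phi_{A,1}$, and each $\Psi_{i,A}$ as a multiple of $\Psi_{1,A}$. Step 2 now follows from Proposition \ref{prop:inj}.

\smallskip
By Step 2, $\dim W\le2$, so Step 1 gives $W=W_\tau$ for every $\tau$. Taking $\tau^2=1$ and $\tau^2=\sqrt{-1}$ in \eqref{eq:lim} shows that $\Phi_{A,1}$ vanishes on $W$. Then Step 2 gives $\dim W\le1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Choose parameters for which all triangles are non-degenerate and the conclusions of Theorem \ref{thm:all} and Lemma \ref{lem:rank} hold. There the $\gamma$'s together with some one of the $\delta$'s span $V^\vee$. Relabeling the $L_i$ and the $M_l$ does not change $X$. Up to signs, it permutes the $\gamma$'s among themselves and permutes the $\delta$'s transitively. So we may assume that this cycle is the given $\delta$. By (C), the $\gamma$'s and $\delta$ span $V^\vee$ for general parameters.

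By Lemma \ref{lem:hol}(ii) and (iii), the nine listed $\gamma$'s have the same span in $V^\vee$ as all the $\gamma$'s. Each row and each column of the array $([\ell_{il}])$ sums to the hyperplane class. So for $|t|\ne1$, the ten listed $\lambda$'s span the annihilator of $V$. The twenty regulators therefore span a space of dimension $20$, and they form a basis.
\end{proof}

\begin{remark}
(1) Theorem 7.1 of \cite{Sa18} is worded as a linear independence statement for very general planes. The content of its proof is that the $\lambda$'s and $\gamma$'s span a subspace of dimension $19$ and that one $\delta$ supplies the last dimension. This is Theorem \ref{thm:K3}. Generality has to be understood in the real analytic sense, since for instance all $r(\lambda_{il})$ vanish on the real hypersurface $|t|=1$. The argument of \cite{Sa18} also rests on a real analytic condition, the non-vanishing of the imaginary part of a limit.

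\noindent
(2) If the conclusion of either theorem holds at $(L,M,t_0)$ and the triangles are non-degenerate, then by (A) it holds for the same planes and general $t$. Also, $t$ can be absorbed into $M_1$ without changing $X$ or the regulators on $V$. So both theorems hold for each fixed $t\ne0$ with $|t|\ne1$ and general linear forms.
\end{remark}

\end{document}
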